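\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Cs}{{\mathbb C}^*}
\newcommand{\Z}{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Curves of zeros of complete holomorphic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bustinduy asked whether a complete holomorphic vector field on $\C^2$
  can vanish on the graph of a meromorphic function with more than one pole
  while its foliation leaves the graph invariant.
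  We show that it cannot.
  More generally, a complete field on a Stein surface that vanishes on a
  curve has a meromorphic first integral, unless every irreducible curve
  of zeros is a smooth copy of $\C$.
  The exception is necessary: there is a complete field on $\C^2$
  with a curve of zeros and a dense orbit.
  We also describe complete fields along hypersurfaces of zeros
  in Stein manifolds of any dimension.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic vector field is \emph{complete} if its flow exists for all
complex times. Two large classes of complete fields on $\C^2$ have been
classified. Suzuki \cite{Suzuki} found normal forms for the proper flows,
which include those with a meromorphic first integral, and Brunella
\cite{Brunella} classified the complete polynomial fields. Brunella's work
was extended to affine surfaces by Kaliman, Kutzschebauch and Leuenberger
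\cite{KKL}. For a transcendental field with no known first integral, one
would like to recover the flow from information about its zeros. See
\cite{ISY} for results of this kind when the zeros are isolated.

This paper concerns zeros that are not isolated. After dividing the field
by an equation for its curve of zeros, we obtain a foliation, which is
either generically transverse or tangent to each component of the curve.
On a surface, the transverse case leads quickly to Suzuki's theory. In the
tangent case the curve inherits an affine structure, studied by Guillot and
Rebelo \cite{Guillot-Rebelo}, but the flow on the curve is trivial and gives
no obvious control of its conformal type. Bustinduy \cite{Bustinduy} met
this difficulty in his study of the complete fields tangent to the graph of
a meromorphic function on $\C$. He asked whether the graph can be a curve of
zeros invariant under the foliation when the function has more than one
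pole, and excluded this under additional hypotheses on the field.

In Section~\ref{section:hypersurfaces} we answer this question in the
negative, with no hypothesis beyond completeness. We work on a Stein
manifold of any dimension. Theorem~\ref{thm:hypersurface} says that an
invariant hypersurface of zeros is generically covered by copies of $\C$ or
$\Cs$, and that a transverse one forces a Zariski open part of the manifold
to be a line bundle over it. The first statement is a holomorphic
counterpart, for hypersurfaces, of the theorem of Jelonek and Laso\'n
\cite{Jelonek-Lason} that the fixed set of a unipotent group acting
effectively on an affine variety is uniruled.

In Section~\ref{section:surfaces} we go further on surfaces. Our main
result, Theorem~\ref{thm:surface}, says that a single irreducible curve of
zeros other than a smooth copy of $\C$ forces the generic orbit to be $\Cs$.
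On $\C^2$ the field then has one of Suzuki's normal forms, and we can
determine which Riemann surfaces occur as curves of zeros
(Corollary~\ref{cor:plane}). Finally, in Section~\ref{section:dense} we
show that the remaining case contains fields with no first integral at all
(Theorem~\ref{thm:dense}). We do not classify those fields.

\section{Complete vector fields} \label{section:background}

In this section we fix notation and state the results that we shall quote.
A general reference for holomorphic flows is \cite{Forstneric}.

Throughout, $M$ is a connected Stein manifold of dimension $n\geq2$, regarded
as a closed submanifold of some $\C^N$. We write $X$ for a complete
holomorphic vector field on $M$, not identically zero, $\varphi_t$ for its
flow, and $Z(X)$ for its zero set. A \emph{first integral} is a function
invariant under the flow. If $q\notin Z(X)$, the \emph{periods} of $q$,
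that is, the numbers $t$ with $\varphi_t(q)=q$, form a discrete group. This
group is trivial or infinite cyclic, because $M$ contains no compact curves.
Accordingly, the orbit of $q$ is isomorphic to $\C$ or to $\Cs$.

\begin{theorem}[Suzuki \cite{Suzuki}; see also \cite{Forstneric}]
\label{thm:suzuki}
Suppose that $n=2$.
\begin{enumerate}
\item Outside an invariant set of capacity zero, which in particular has
  empty interior, either all orbits are isomorphic to $\C$ or all are
  isomorphic to $\Cs$. In the second case $X$ is said to be of
  \emph{type $\Cs$}.
\item A field of type $\Cs$ has a nonconstant meromorphic first integral.
\item A field of type $\Cs$ on $\C^2$ is conjugate, by a holomorphic
  automorphism, to one of the following:
  \begin{enumerate}
  \item[(i)] $(a(x)y+b(x))\partial_y$, with $a$ and $b$ entire;
  \item[(ii)] a diagonal linear field;
  \item[(iii)] the pullback of
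    $\lambda(x^\alpha v^\beta)(\beta x\partial_x-\alpha v\partial_v)$
    by the map $(x,y)\mapsto(x,v)$. Here $\lambda$ is entire, $\alpha$ and
    $\beta$ are coprime positive integers, and either $v=y$, or
    $v=x^ly+P(x)$ with $l\geq1$ and $P$ a polynomial with $P(0)\neq0$.
  \end{enumerate}
\end{enumerate}
\end{theorem}

The next theorem is needed only in Section~\ref{section:dense}.

\begin{theorem}[Anders\'en--Lempert \cite{Andersen-Lempert}] \label{thm:AL}
A biholomorphism from a ball in $\C^n$, $n\geq2$, onto a Runge domain in
$\C^n$ is a locally uniform limit of automorphisms of $\C^n$.
\end{theorem}

\begin{definition}
Let $D\subset Z(X)$ be an irreducible closed hypersurface, and let $k\geq1$
be the order of vanishing of $X$ along $D$. A point $p\in D$ is
\emph{general} if $D$ is smooth at $p$ and $X=f^kY$ near $p$, where $f$ is
a reduced local equation of $D$ and $Y$ is a holomorphic field with
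$Y(p)\neq0$. We call $D$ \emph{invariant} if $Y$ is tangent to $D$ at every
general point, and \emph{transverse} otherwise.
\end{definition}

The general points form a dense open subset of $D$. Note that invariance
refers to the foliation defined by $Y$; the flow of $X$ fixes $D$ pointwise
in both cases.

\begin{example} \label{ex:graphs}
Let $a$ and $b$ be entire functions with no common zeros, with
$a\not\equiv0$. The field $(a(x)y+b(x))\partial_y$ on $\C^2$ is complete.
Its zero set is the graph of $-b/a$, and this curve is transverse. The graph
of every meromorphic function on $\C$ arises in this way.

The complete fields $x\partial_y$ and $(xy-1)(x\partial_x-y\partial_y)$ have
invariant curves of zeros, isomorphic to $\C$ and $\Cs$ respectively. The
second curve is the graph of a function with one pole.
\end{example}

\section{Hypersurfaces of zeros} \label{section:hypersurfaces}

We write points of $\C^n$ as $(x,s)$ or $(x,y)$, where
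$x=(x_1,\ldots,x_{n-1})$.

\begin{theorem} \label{thm:hypersurface}
Let $D\subset Z(X)$ be an irreducible hypersurface along which $X$ vanishes
to order $k$.
\begin{enumerate}
\item[(a)] Suppose that $D$ is invariant, and let $p$ be a general point of
  $D$. Then there are a polydisc $B\subset\C^{n-1}$ centred at $0$ and a
  local biholomorphism $\Phi:B\times\C\to M$ such that
  $$\Phi(0,0)=p\quad\text{and}\quad\Phi^*X=x_1^k\,\partial_s.$$
  The map $\Phi(0,\cdot)$ induces an injective immersion $\C/\Lambda\to D$,
  where $\Lambda\subset\C$ is a trivial or infinite cyclic group.
\item[(b)] Suppose that $D$ is transverse. Then $k=1$, and there is a
  holomorphic first integral $\lambda$ on $M$, possibly constant but not
  identically zero on $D$, with the following property. The manifold
  $M^\circ=\{\lambda\neq0\}$ is biholomorphic to a line bundle with zero
  section $D\cap M^\circ$, in such a way that $X/\lambda$ generates scalar
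  multiplication in the fibres.
\end{enumerate}
\end{theorem}

We begin with a form of Hartogs' extension theorem.

\begin{lemma} \label{lemma:hartogs}
Let $B\subset\C^{n-1}$ be a polydisc centred at $0$ and let $\varepsilon>0$.
Every holomorphic map from
$$\{(x,s)\in B\times\C: x_1\neq0\text{ or }|s|<\varepsilon\}$$
to $M$ extends holomorphically to $B\times\C$.
\end{lemma}

\begin{proof}
Expand the map as $\sum a_j(x)s^j$, where the $a_j:B\to\C^N$ are holomorphic.
Let $B'\Subset B$ be a concentric polydisc and let $R>0$. The distinguished
boundary of $B'$ does not meet $\{x_1=0\}$, so Cauchy's estimates give
$|a_j|\leq CR^{-j}$ there, with $C$ independent of $j$. By the maximum
principle the same bound holds on $B'$. Thus the series converges locally
uniformly on $B\times\C$. Its sum takes values in $M$, since $M$ is closed.
\end{proof}

The next lemma describes how a map such as $\Phi$ can fail to be injective.

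\begin{lemma} \label{lemma:deck}
Let $\Phi:B\times\C\to M$ be a local biholomorphism with
$\Phi^*X=x_1^k\partial_s$, and suppose that $\Phi(0,s_1)=\Phi(0,s_2)$. Then
there is a map
\begin{equation} \label{eq:deck}
  \gamma(x,s)=\bigl(h(x),\,c(x)s+\tau(x)\bigr),
  \qquad c(x)=\bigl(h_1(x)/x_1\bigr)^k,
\end{equation}
holomorphic for $x$ near $0$ and all $s\in\C$, such that
$\Phi\circ\gamma=\Phi$. Here $h$ is a germ of biholomorphism fixing $0$, and
$c(0)=1$ and $\tau(0)=s_2-s_1$.
\end{lemma}

\begin{proof}
Let $\gamma=(h,\sigma)$ be the germ of biholomorphism taking $(0,s_1)$ to
$(0,s_2)$ for which $\Phi\circ\gamma=\Phi$. It preserves $x_1^k\partial_s$,
which means that
$$x_1^k\,\partial_sh=0,\qquad x_1^k\,\partial_s\sigma=h_1^k.$$
Hence $\gamma$ has the form \eqref{eq:deck}. This formula makes sense for all
$s$, and the equation $\Phi\circ\gamma=\Phi$ persists by the identity
theorem. In particular,
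$$\Phi(0,c(0)s+\tau(0))=\Phi(0,s)\quad\text{for all }s\in\C.$$
If $c(0)\neq1$, the affine map on the left has a fixed point.
Differentiating there gives $\partial_s\Phi=0$, which is impossible. So
$c(0)=1$, and then $\tau(0)=s_2-s_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hypersurface}(a)]
Choose coordinates $(x,y)$ centred at $p$ in which $Y=\partial_y$. Since $Y$
is tangent to $D$, we can arrange that $D=\{x_1=0\}$. Then
$X=x_1^ku(x,y)\partial_y$ with $u(0,0)\neq0$. Replace $y$ by
$s=\int_0^y d\eta/u(x,\eta)$. This gives a chart
$\Phi_0:B\times\{|s|<\varepsilon\}\to M$ in which $X=x_1^k\partial_s$.

For $x_1\neq0$ and $s\in\C$, put
$$\Phi(x,s)=\varphi_{s/x_1^k}\bigl(\Phi_0(x,0)\bigr).$$
This agrees with $\Phi_0$ when $|s|<\varepsilon$. By
Lemma~\ref{lemma:hartogs} it extends to a holomorphic map
$\Phi:B\times\C\to M$, and
\begin{equation} \label{eq:equivariance}
  \varphi_t(\Phi(x,s))=\Phi(x,s+tx_1^k)\quad\text{for all }t\in\C.
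\end{equation}

We claim that $\Phi$ has no critical points. It has none with $s=0$. By
\eqref{eq:equivariance} its critical set is invariant under the automorphisms
$(x,s)\mapsto(x,s+tx_1^k)$, so it has none with $x_1\neq0$. The critical set
is therefore a proper analytic subset of the irreducible hypersurface
$\{x_1=0\}$. Since it is locally the zero set of a single function, it is
empty.

Differentiating \eqref{eq:equivariance} now gives $\Phi^*X=x_1^k\partial_s$.
The curve $\Phi(0,\cdot)$ lies in $D$ for small $s$, hence for all $s$. Let
$\Lambda$ be its group of periods. By Lemma~\ref{lemma:deck}, the induced
immersion $\C/\Lambda\to D$ is injective. The group $\Lambda$ is discrete,
and it cannot have rank two because $M$ is Stein.
\end{proof}

\begin{remark}
Maps that are defined by a flow off a hypersurface, and extend across it
after division by its equation, occur in explicit form in the work of Buzzard
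and Lu \cite{Buzzard-Lu} and Hanysz \cite{Hanysz} on graph complements. Their
basic function is $(e^{xy}-1)/x$. Here we have no formula for the flow, and
the extension comes from the Stein property. That hypothesis is essential:
$x\partial_y$ stays complete when any closed subset of $\{x=0\}$ is deleted
from $\C^2$.
\end{remark}

For part (b) we need to extend the period to a function on all of $M$. The
following lemma is in the spirit of \cite{Suzuki} and \cite{Forstneric}. By a
\emph{local period} we mean a holomorphic function $T\not\equiv0$ on a
connected open subset of $M\setminus Z(X)$ such that $\varphi_{T(q)}(q)=q$
for all $q$ in its domain.

\begin{lemma} \label{lemma:period}
Let $U$ be the union of the domains of all local periods. At each point of
$U$, the germs of local periods together with $0$ form an infinite cyclic
group. If $T$ denotes a generator, then the function equal to $(2\pi i/T)^2$
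on $U$, and to $0$ on the rest of $M\setminus Z(X)$, extends to a
holomorphic first integral $\nu$ on $M$.
\end{lemma}

\begin{proof}
In local coordinates near any point of $M$ we have, for small $t$,
$$\varphi_t(q)-q=\int_0^t d\varphi_\sigma(q)X(q)\,d\sigma
  =t\bigl(I+O(t)\bigr)X(q).$$
Thus the nonzero periods of points outside $Z(X)$ are bounded away from zero,
locally uniformly on $M$. In particular a local period vanishes nowhere, so
evaluation at $q\in U$ embeds the group of germs in the group of periods of
$q$. This proves the first assertion. A generator $T$ at $q$ is also a
generator at nearby points: if $T/l$ is a local period near one point of the
domain of $T$, it is one on the whole domain, by the identity theorem. Hence
$\nu=(2\pi i/T)^2$ is a well defined holomorphic function on $U$, and it is
invariant under the flow.

We show next that $\nu$ tends to $0$ at every point
$q\in\partial U\setminus Z(X)$. If not, there are points $q_j\to q$ in $U$,
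with generators $T_j$ such that $T_j(q_j)$ converges to some $t_0\in\C$.
Then $\varphi_{t_0}(q)=q$. Since $X(q)\neq0$, the implicit function theorem
applies to one coordinate of the equation $\varphi_t(q')=q'$. It shows that
all solutions near $(q,t_0)$ lie on a graph $t=T(q')$, with $T$ holomorphic
on a ball about $q$. For large $j$ we have $T=T_j$ near $q_j$. By the
identity theorem $T$ is a local period, so $q\in U$, a contradiction.

By Rad\'o's theorem, the extension of $\nu$ by zero is holomorphic on
$M\setminus Z(X)$. It is locally bounded near $Z(X)$ by the first paragraph,
so it extends to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hypersurface}(b)]
Choose a general point $p$ at which $Y$ is transverse to $D$, and coordinates
centred at $p$ in which $D=\{y=0\}$ and $X=y^ku(x,y)\partial_y$, with $u$
nowhere zero. For fixed $x$, the punctured $y$-disc lies in a single orbit,
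and leaves every compact subset of that orbit as $y\to0$. Suppose the orbit
were $\C$. The time coordinate would then be an injective function of $y$
with a simple pole at $0$, and the orbit would extend to a nonconstant map
$\mathbb P^1\to M$. So the orbit is $\Cs$. It has a coordinate $\zeta$ in
which $X=\mu\zeta\partial_\zeta$, and we can choose $\zeta$ so that
$\zeta\to0$ as $y\to0$. Being injective, $\zeta$ extends to a coordinate on
the $y$-disc. Therefore $k=1$ and $\mu=u(x,0)$, and the periods of the orbit
are generated by $2\pi i/u(x,0)$. The function $\nu$ of
Lemma~\ref{lemma:period} thus equals $u(x,0)^2$ near $p$.

Put $M^\circ=\{\nu\neq0\}$, a connected Stein manifold. Let $\widetilde M$ be
the component of the double cover
$\{(q,\lambda)\in M^\circ\times\C:\lambda^2=\nu(q)\}$ that contains
$(p,u(0,0))$. The formula
$$e^t\cdot(q,\lambda)=(\varphi_{t/\lambda}(q),\lambda)$$
defines an action of $\Cs$ on the Stein manifold $\widetilde M$. For a
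holomorphic function $F$ on $\widetilde M$, consider the Laurent expansion
$$F(\zeta\cdot z)=\sum_{j\in\Z}\zeta^jF_j(z).$$
For $z$ near $(p,u(0,0))$, the point $\zeta\cdot z$ converges as $\zeta\to0$.
So $F_j$ vanishes identically for $j<0$. If $\widetilde M$ also contained
$(p,-u(0,0))$, the same would follow for $j>0$, and the action would be
trivial. Hence $\widetilde M\to M^\circ$ is an isomorphism. We regard
$\lambda$ as a function on $M^\circ$. It extends holomorphically by zero to
$M$, since $\lambda^2=\nu$.

Applying the expansion to the components of a closed embedding of $M^\circ$,
we see that the action extends to a holomorphic map
$\C\times M^\circ\to M^\circ$. The map $r(q)=0\cdot q$ is a holomorphic
retraction onto the fixed set. The fixed set is therefore a connected proper
submanifold of $M^\circ$. It contains the hypersurface
$D^\circ=D\cap M^\circ$, so it equals $D^\circ$. The weight of the action
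normal to $D^\circ$ is $1$, as we saw near $p$. Let
$L\subset TM|_{D^\circ}$ be the line bundle of vectors of weight $1$, and
define
$$\Psi:M^\circ\to L,\qquad
  \Psi(q)=\frac{d}{d\zeta}\Big|_{\zeta=0}\zeta\cdot q\in L_{r(q)}.$$
This map is equivariant, restricts to the identity on $D^\circ$, and is a
local biholomorphism along $D^\circ$. By equivariance it is surjective. If
$\Psi(q)=\Psi(q')$, then for small $\zeta\neq0$ the points $\zeta\cdot q$ and
$\zeta\cdot q'$ are near the same point of $D^\circ$ and have the same image,
so $q=q'$. Thus $\Psi$ is the required biholomorphism.
\end{proof}

\begin{corollary} \label{cor:hyperbolic}
Let $D\subset M$ be an irreducible closed hypersurface that admits no
nonconstant holomorphic map from $\C$. If $X$ is tangent to $D$, then $X$
vanishes on $D$ to order exactly one, and $D$ is transverse.

In particular, the graph in $\C^2$ of a meromorphic function on $\C$ with
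more than one pole is never an invariant curve of zeros of a complete field.
\end{corollary}

\begin{proof}
The orbits of points of $D$ stay in $D$, so they are constant. By part (a) of
the theorem $D$ is not invariant, and part (b) applies. The graph of a
meromorphic function is isomorphic to the complement in $\C$ of its poles, so
the last statement follows from Picard's theorem.
\end{proof}

\section{Curves of zeros on Stein surfaces} \label{section:surfaces}

From now on $n=2$, so that $x$ is a single variable and $B$ is a disc. If the
group $\Lambda$ of Theorem~\ref{thm:hypersurface}(a) is nontrivial, the curve
of zeros contains a cylinder. A priori, nearby orbits could spiral around
this cylinder without closing up. We show that they cannot.

\begin{theorem} \label{thm:surface}
Let $X$ be a nonzero complete holomorphic vector field on a connected Stein
surface, and let $\Gamma\subset Z(X)$ be an irreducible curve. Then at least
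one of the following holds.
\begin{enumerate}
\item The field $X$ is of type $\Cs$, and so has a nonconstant meromorphic
  first integral.
\item The curve $\Gamma$ is smooth, isomorphic to $\C$, and a connected
  component of $Z(X)$. Near each of its points there are coordinates in
  which $X=x^k\partial_s$.
\end{enumerate}
\end{theorem}

The main step is the following proposition. It rests on Lelong's principle
that the members of a holomorphic family of entire functions grow at
comparable rates. Skoda \cite{Skoda} and Demailly \cite{Demailly} used the
same principle to construct bundles that are not Stein.

\begin{proposition} \label{prop:holonomy}
Let $\Phi:B\times\C\to\C^N$ be a holomorphic map that is nonconstant on each
line $\{x\}\times\C$. Suppose that $\Phi\circ\gamma=\Phi$ for a map $\gamma$
of the form \eqref{eq:deck}, where $k\geq1$, $h(0)=0$ and $h'(0)=1$. Then $h$
is the identity.
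\end{proposition}

\begin{proof}
Suppose instead that $h(x)=x+ax^{m+1}+\cdots$, with $a\neq0$ and $m\geq1$.
We shall use the iterates of $\gamma$ to show that $\Phi$ grows much more
slowly on one line than on its neighbours.

First we estimate the iterates. Put $w(x)=-1/(max^m)$. Then
$$w(h^{\pm1}(x))=w(x)\pm1+o(1)\quad\text{as }x\to0.$$
Fix $r_0$ such that $B$ contains the closed disc of radius $r_0$. Choose
$r<r_0/2$ so small that $\gamma$ and $\gamma^{-1}$ are defined and preserve
$\Phi$ for $|x|\leq2r$, that the error terms above have modulus at most $1/4$
there, and that
\begin{equation} \label{eq:theta}
  \theta\Bigl(1+\frac km\Bigr)>1,\qquad\text{where }
  \theta=\frac{\log(r_0/2r)}{\log(r_0/r)}.
\end{equation}
This is possible because $\theta\to1$ as $r\to0$.

Let $|x_0|=r$. Replacing $\gamma$ by $\gamma^{-1}$, which again has the form
\eqref{eq:deck}, changes the signs of $a$ and $w$. So we may assume that
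$\operatorname{Re}w(x_0)\geq0$. Write $x_j=h^j(x_0)$ and $w_j=w(x_j)$. As
long as $x_0,\ldots,x_{j-1}$ have modulus at most $2r$, we have
$|w_j-w_0-j|\leq j/4$. Since $|w_0+j|\geq\max(|w_0|,j)$, this gives
$$\tfrac34|w_0+j|\leq|w_j|\leq\tfrac54|w_0+j|.$$
The sequence $|w_0+j|$ is increasing, so $|x_j|\leq2|x_i|$ for $i\leq j$. By
induction, all the $x_j$ are defined and satisfy $|x_j|\leq2r$. Iterating
\eqref{eq:deck} gives $\gamma^j(x_0,s)=(x_j,c_js+\tau_j)$, where
$$c_j=\Bigl(\frac{x_j}{x_0}\Bigr)^k,\qquad
  \tau_j=\sum_{i=0}^{j-1}\Bigl(\frac{x_j}{x_{i+1}}\Bigr)^k\tau(x_i).$$
Since $|w_j|\geq3j/4$, we obtain
\begin{equation} \label{eq:iterates}
  |c_j|\leq Cj^{-k/m},\qquad|\tau_j|\leq Cj\qquad(j\geq1),
\end{equation}
with a constant $C$ independent of $j$ and of the point $x_0$ on the circle.

Now we measure the growth of $\Phi$. For large $\rho$, define
$$u_\rho(x)=\log\sup\{R:|\Phi(x,s)|<\rho\text{ whenever }|s|<R\}.$$
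This is finite by Liouville's theorem, and tends to infinity with $\rho$,
uniformly on a neighbourhood of $\{|x|\leq r_0\}$. It is superharmonic there,
being the logarithm of the distance in the $s$-direction to the boundary of
the pseudoconvex set $\{|\Phi|<\rho\}$. Let $A$ be the minimum of $u_\rho$ on
$\{|x|\leq r\}$. It is attained at a point $x_0$ with $|x_0|=r$. Since
$u_\rho\geq0$ for $|x|=r_0$, comparison with the harmonic function
$A\log(r_0/|x|)/\log(r_0/r)$ on the annulus $r\leq|x|\leq r_0$ gives
\begin{equation} \label{eq:lower}
  u_\rho(x)\geq\theta A\quad\text{for }|x|\leq2r.
\end{equation}

Take $j=\lfloor e^{\theta A}/2C\rfloor$. If $|s|<e^{\theta A}j^{k/m}/2C$,
then $|c_js+\tau_j|<e^{\theta A}$ by \eqref{eq:iterates}. Hence, by
\eqref{eq:lower},
$$|\Phi(x_0,s)|=|\Phi(x_j,c_js+\tau_j)|<\rho.$$
It follows that
$$A=u_\rho(x_0)\geq\theta\Bigl(1+\frac km\Bigr)A-O(1),$$
where the error term is bounded independently of $\rho$. Since $A\to\infty$
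as $\rho\to\infty$, this contradicts \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
When $\Gamma$ is invariant, we take $\Phi$ and $\Lambda$ from
Theorem~\ref{thm:hypersurface}(a).

\textit{Case 1: $\Gamma$ is transverse.}
By Theorem~\ref{thm:hypersurface}(b), the orbits through a nonempty open set
are isomorphic to $\Cs$. So $X$ is of type $\Cs$ by
Theorem~\ref{thm:suzuki}.

\textit{Case 2: $\Gamma$ is invariant and $\Lambda\neq0$.}
Lemma~\ref{lemma:deck} gives a map $\gamma$ with $\tau(0)\neq0$ and
$h'(0)^k=c(0)=1$. Replace $\gamma$ by its $k$th iterate. Then $h'(0)=1$, and
$\tau(0)$ is multiplied by $k$. By Proposition~\ref{prop:holonomy}, $h$ is
the identity. Thus
$$\Phi(x,s+\tau(x))=\Phi(x,s)$$
for all small $x$, with $\tau(x)\neq0$. For $x\neq0$, the curve
$\Phi(x,\cdot)$ parametrises an orbit by a constant multiple of time. Since
$\Phi$ is an open map, the orbits through a nonempty open set have nonzero
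periods. Again $X$ is of type $\Cs$.

\textit{Case 3: $\Gamma$ is invariant and $\Lambda=0$.}
The map $\Phi(0,\cdot)$ lifts to an injective holomorphic map from $\C$ to
the normalisation of $\Gamma$, which is a connected noncompact Riemann
surface. By the uniformisation theorem such a map is an isomorphism. Hence
$\Gamma=\Phi(\{0\}\times\C)$. Near each point of $\Gamma$, a local inverse of
$\Phi$ gives coordinates in which $X=x^k\partial_s$, so that $Z(X)$ is a
single smooth branch there. This proves (2).
\end{proof}

\begin{corollary} \label{cor:plane}
Let $\Gamma\subset\C^2$ be an irreducible curve of zeros of a nonzero
complete field $X$. Then $\Gamma$ is smooth and isomorphic to $\C\setminus E$
for a closed discrete set $E$, and every such $E$ occurs. If $E$ is nonempty,
then $X$ is conjugate to one of the fields in Theorem~\ref{thm:suzuki}(3). If
$E$ has at least two points, then an automorphism of $\C^2$ takes $X$ to a
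field $(a(x)y+b(x))\partial_y$, and $\Gamma$ to the graph of $-b/a$.
\end{corollary}

\begin{proof}
If $X$ is not of type $\Cs$, then $\Gamma$ is a smooth copy of $\C$.
Otherwise we inspect Suzuki's list. In case (i), an irreducible curve of
zeros is a vertical line or the graph of $-b/a$. In case (ii) it is an axis.
In case (iii) it is a component of a level set of $x^\alpha v^\beta$, hence a
smooth copy of $\C$ or $\Cs$. Every $E$ occurs by Example~\ref{ex:graphs} and
the theorem of Weierstrass.
\end{proof}

\section{A flow with a fixed curve and a dense orbit} \label{section:dense}

It remains to see that the second alternative of Theorem~\ref{thm:surface}
does not force a first integral.

\begin{theorem} \label{thm:dense}
There is a complete holomorphic vector field on $\C^2$ that vanishes on a
curve and has a dense orbit. In particular, it has no nonconstant meromorphic
first integral.
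\end{theorem}

We use approximation by conjugation, due to Anosov and Katok
\cite{Anosov-Katok}, in the Baire category form of Fathi and Herman
\cite{Fathi-Herman}. The flow to be conjugated is
$$S_t(x,y)=(x,y+tx),$$
whose fixed set is the line $\ell=\{x=0\}$. We topologise flows by locally
uniform convergence on $\C\times\C^2$.

\begin{lemma} \label{lemma:connect}
Let $U,V\subset\C^2$ be nonempty open sets and let $p_0\in\ell$. Every
neighbourhood of $S$ contains a flow $\psi_t=H^{-1}\circ S_t\circ H$, where
$H$ is an automorphism of $\C^2$ with $H(p_0)\in\ell$, such that $\psi_t(U)$
meets $V$ for some $t$.
\end{lemma}

\begin{proof}
Choose $p\in U$ and $q\in V$ whose first coordinates $a$ and $b$ are distinct
and nonzero. For $\mu\in\C$, define entire functions
$$f(x)=\exp\int_0^x\frac{e^{\mu\xi}-1}{\xi}\,d\xi,\qquad g(x)=xf(x).$$
Then $g'(x)=e^{\mu x}f(x)$ vanishes nowhere. Also $g(b)/g(a)=\exp I(\mu)$,
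where $I(\mu)=\int_a^b e^{\mu\xi}\,d\xi/\xi$, the integral being taken along
a fixed path in $\Cs$. The entire function $I$ is nonconstant, since
$I'(0)=b-a$. By Picard's theorem it takes a value in $2\pi i\Z$, so we can
fix $\mu$ such that $g(a)=g(b)$.

For $R>0$, the map
$$F_R(x,y)=\bigl(g(x),\,Rx+f(x)y\bigr)$$
commutes with every $S_t$. Composing it with the automorphism
$A_R(u,v)=\bigl(v/R,\,R(g(v/R)-u)\bigr)$ gives
$$A_R\circ F_R(x,y)=\Bigl(x+\frac{f(x)y}{R},\;
  R\Bigl(g\Bigl(x+\frac{f(x)y}{R}\Bigr)-g(x)\Bigr)\Bigr).$$
As $R\to\infty$, this converges locally uniformly to the automorphism
$A(x,y)=(x,g'(x)f(x)y)$.

Let $K\subset\C\times\C^2$ be compact. Choose a ball $\Omega$ containing $p$,
$q$ and $p_0$, and containing $z$ and $S_t(z)$ for all $(t,z)\in K$. For
large $R$, the map $A^{-1}\circ A_R\circ F_R$ is close to the identity in the
$C^2$ norm on $\overline\Omega$. It therefore maps $\Omega$ biholomorphically
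onto a convex domain, which is Runge. Fix such an $R$ and write $F=F_R$. Then
$F$ is injective on $\Omega$, and by Theorem~\ref{thm:AL} there are
automorphisms $H_j$ converging to $F$ locally uniformly on $\Omega$. After
composing with small translations, we may assume that
$H_j(p_0)=F(p_0)\in\ell$.

The inverses $H_j^{-1}$ converge to $(F|_\Omega)^{-1}$ locally uniformly on
$F(\Omega)$. Since $F$ commutes with $S_t$, it follows that
$H_j^{-1}(S_t(H_j(z)))\to S_t(z)$ uniformly on $K$. Finally, $F(p)$ and
$F(q)$ have the same nonzero first coordinate, so $S_{t_0}(F(p))=F(q)$ for
some $t_0$. Hence $H_j^{-1}(S_{t_0}(H_j(p)))\to q$, and we can take $H=H_j$
for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\mathcal C$ be the set of flows $G^{-1}\circ S_t\circ G$, where $G$ is
an automorphism of $\C^2$ with $G(0)\in\ell$. Let $\mathcal X$ be the closure
of $\mathcal C$ in the space of holomorphic maps $\C\times\C^2\to\C^2$. It is
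completely metrisable, and its elements are flows because the group law
passes to limits.

The fixed set of a flow in $\mathcal C$ is connected and unbounded, and
contains $0$. So it meets every sphere centred at $0$. By compactness of the
spheres, the fixed set of every flow in $\mathcal X$ also meets each of them.
This analytic set therefore has positive dimension at $0$.

For nonempty open sets $U$ and $V$, let $\mathcal X_{U,V}$ be the set of
$\psi\in\mathcal X$ such that $\psi_t(U)$ meets $V$ for some $t$. This set is
open. To see that it is dense, take a flow $G^{-1}\circ S_t\circ G$ in
$\mathcal C$, and apply Lemma~\ref{lemma:connect} to $G(U)$, $G(V)$ and
$p_0=G(0)$. The resulting flows $(H\circ G)^{-1}\circ S_t\circ(H\circ G)$
belong to $\mathcal C\cap\mathcal X_{U,V}$ and approximate the given one.

By Baire's theorem, some $\psi$ lies in $\mathcal X_{U,V}$ for all $U$ and
$V$ in a countable basis of $\C^2$. For each such $V$, the open set
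$\bigcup_t\psi_t(V)$ is dense. Any point in the intersection of these
countably many dense open sets has a dense orbit. The generator of $\psi$ is
the required field.
\end{proof}

\begin{remark}
The field just constructed is not of type $\Cs$. By
Theorem~\ref{thm:surface}, its curves of zeros are disjoint closed embedded
copies of $\C$. We do not know whether every curve as in
Theorem~\ref{thm:surface}(2) in $\C^2$ can be mapped to a coordinate axis by
an automorphism.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Andersen-Lempert}
E.~Anders\'en and L.~Lempert,
\emph{On the group of holomorphic automorphisms of $\C^n$},
Invent. Math. \textbf{110} (1992), 371--388.

\bibitem{Anosov-Katok}
D.~V. Anosov and A.~B. Katok,
\emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms},
Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.

\bibitem{Brunella}
M.~Brunella,
\emph{Complete polynomial vector fields on the complex plane},
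Topology \textbf{43} (2004), 433--445.

\bibitem{Bustinduy}
A.~Bustinduy,
\emph{Complements of graphs of meromorphic functions and complete vector
fields}, arXiv:1407.4964.

\bibitem{Buzzard-Lu}
G.~T. Buzzard and S.~S.-Y. Lu,
\emph{Algebraic surfaces holomorphically dominable by $\C^2$},
Invent. Math. \textbf{139} (2000), 617--659.

\bibitem{Demailly}
J.-P. Demailly,
\emph{Un exemple de fibr\'e holomorphe non de Stein \`a fibre $\C^2$ ayant
pour base le disque ou le plan},
Invent. Math. \textbf{48} (1978), 293--302.

\bibitem{Fathi-Herman}
A.~Fathi and M.~R. Herman,
\emph{Existence de diff\'eomorphismes minimaux},
Ast\'erisque \textbf{49} (1977), 37--59.

\bibitem{Forstneric}
F.~Forstneri\v{c},
\emph{Actions of $(\mathbb R,+)$ and $(\C,+)$ on complex manifolds},
Math. Z. \textbf{223} (1996), 123--153.

\bibitem{Guillot-Rebelo}
A.~Guillot and J.~Rebelo,
\emph{Semicomplete meromorphic vector fields on complex surfaces},
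J. Reine Angew. Math. \textbf{667} (2012), 27--65.

\bibitem{Hanysz}
A.~Hanysz,
\emph{Oka properties of some hypersurface complements},
Proc. Amer. Math. Soc. \textbf{142} (2014), 483--496.

\bibitem{ISY}
T.~Ito, B.~Sc\'ardua and Y.~Yamagishi,
\emph{On holomorphic flows on Stein surfaces: transversality, dicriticalness
and stability}, arXiv:1407.4553.

\bibitem{Jelonek-Lason}
Z.~Jelonek and M.~Laso\'n,
\emph{The set of fixed points of a unipotent group},
J. Algebra \textbf{322} (2009), 2180--2185.

\bibitem{KKL}
S.~Kaliman, F.~Kutzschebauch and M.~Leuenberger,
\emph{Complete algebraic vector fields on affine surfaces},
arXiv:1411.5484.

\bibitem{Skoda}
H.~Skoda,
\emph{Fibr\'es holomorphes \`a base et \`a fibre de Stein},
Invent. Math. \textbf{43} (1977), 97--107.

\bibitem{Suzuki}
M.~Suzuki,
\emph{Sur les op\'erations holomorphes du groupe additif complexe sur
l'espace de deux variables complexes},
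Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 517--546.

\end{thebibliography}

\end{document}
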